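\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introfalse}{Theorem \ref{thm:false}}
\newtheorem*{introtrue}{Theorem \ref{thm:equivalence}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\CSETS}{\hat{\square}}
\newcommand{\DITOP}{\mathbf{DiTop}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sing}{sing}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}:}

\title[Cubical Approximation]{Cubical Approximation for Directed Topology:\\ a Counterexample and a Short Proof}
\author{Claude}
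\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper examines the equivalence, asserted by Krishnan, between directed homotopy categories of diagrams of cubical sets and diagrams of directed topological spaces. The equivalence is false as stated, for every non-empty diagram shape. The obstruction already occurs for the directed $3$-torus with one coordinate circle collapsed. The paper proves the equivalence, with the original weak equivalences and for every diagram shape, on the directed homotopy types represented by diagrams of precubical sets. That proof rests on one explicit formula and needs neither cubcats nor pro-objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The state space of a concurrent program is typically glued from cubes, and its executions are the paths that increase in every coordinate. Directed homotopy theory studies such spaces up to deformations that keep executions increasing \cite{Gr}. Calculations require a passage from continuous directed maps to combinatorial ones. The classical passage proceeds cell by cell, and it is unavailable here because directed homotopies seldom extend.

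Earlier work makes the passage for directed paths \cite{Fa} and, after subdivision, for maps with compact domain \cite{K1}. Krishnan's sequel \cite{K2} asserts that the passage can be made for all maps at once, and naturally.

\subsection{Cubical approximation}
Fix a small category $\G$. Directed realization $|-|$, from cubical sets to streams, has a right adjoint $\sing$. Consider the following classes of maps of $\G$-shaped diagrams.
\begin{enumerate}
\item $\mathscr{W}$ consists of the cubical functions $\psi$ with $|\psi|$ a directed homotopy equivalence.
\item $\mathscr{W}'$ consists of the stream maps $f$ with $\sing f$ a cubical homotopy equivalence.
\end{enumerate}
The main theorem of \cite[\S4.5.2]{K2} states that the localizations by these classes exist, that the classes are saturated, and that realization induces an adjoint equivalence
\begin{equation}\label{eqn:claim}
\CSETS^{\G}[\mathscr{W}^{-1}]\simeq\DITOP^{\G}[\mathscr{W}'^{-1}].
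\end{equation}
The aim of the present work was a simpler proof of that theorem. This paper does not prove it at full strength, because at full strength it is false.

\begin{introfalse}
Realization induces an equivalence \eqref{eqn:claim} for no non-empty $\G$. In particular, it does not do so for $\G=\star$.
\end{introfalse}

The counterexample has a non-degenerate cube with a degenerate face. Call a cubical set \textit{precubical} if it has no such cube and if no non-degenerate cube has a non-trivial symmetry. Let $\mathscr{C}$ be the full subcategory of $\G$-cubical sets whose realization is directed homotopy equivalent to the realization of a diagram of precubical sets. The maps in such a diagram are arbitrary cubical functions. Let $\mathscr{D}$ be the full subcategory of $\G$-streams $X$ with $\sing X$ in $\mathscr{C}$.

\begin{introtrue}
For every $\G$, the adjunction $|-|\dashv\sing$ restricts to $\mathscr{C}$ and $\mathscr{D}$. The localizations of $\mathscr{C}$ by $\mathscr{W}$ and of $\mathscr{D}$ by $\mathscr{W}'$ exist, both classes are saturated, and the adjunction induces an adjoint equivalence between the localizations.
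\end{introtrue}

\subsection{Intuition}
Both theorems turn on one question. A point of $|\sing|C||$ is a singular cube $\theta$ together with a point $t$ of its domain. Can it be deformed, coherently in $\theta$, to the point $\theta(t)$ of $|C|$?

Such a deformation must subdivide $\theta$, and no single scale suits every $\theta$. For precubical $C$, a singular cube has finitely many globally defined coordinates [Lemma \ref{lem:coordinates}]. Each coordinate can be read at a scale of its own, and the formula \eqref{eqn:formula} selects that scale without making any choice.

Degenerate faces obstruct this independence. In the counterexample, directed loops force a deformation to treat the three coordinates separately [Lemma \ref{lem:rigidity}]. The collapsed circle then forces the first coordinate to be read at a single point, which the second coordinate determines [Lemma \ref{lem:locality}]. No deformation meets both demands.

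\subsection{Setting}
The definitions are those of \cite{K2}, but no result of that paper is used. Section numbers and the statement refuted refer to its arXiv text. The abstract of the journal version announces the same equivalence.

Several ideas are borrowed. The function $\kappa$ below realizes the collapse of a threefold subdivision used in \cite{K2}, and the device of joining two maps through their meet is also taken from there. The coordinates of a single directed path are Ziemia\'nski's progress functions \cite[\S5]{Zi}. The deduction of Theorem \ref{thm:equivalence} from Proposition \ref{prop:idempotent} is a standard localization argument (cf.\ \cite[Chapter I]{GZ}), of the kind also made in \cite{K2}.

Proposition \ref{prop:idempotent} contains the homotopy idempotence lemma of \cite[\S5.3]{K2} for regular cubical sets. The step that cannot be repaired is the extension of that lemma to all cubical sets in \cite[Appendix D]{K2}.

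\subsection{Organization}
Notation is set in \S\ref{sec:conventions}. Streams, cubical sets and coordinates are treated in \S\ref{sec:spaces}. Theorem \ref{thm:equivalence} is proved in \S\ref{sec:homotopy}. Theorem \ref{thm:false} is proved in \S\ref{sec:obstruction}, which does not depend on \S\ref{sec:coordinates} or \S\ref{sec:approximation}.

\section{Conventions}\label{sec:conventions}
Write $\I=[0,1]$ and $\T=\R/\Z$. Write $\equiv$ for congruence modulo $\Z$. \textit{Monotone} means order-preserving. A \textit{box} is a finite product of compact intervals with the product order; a box with non-degenerate factors is identified affinely with a standard cube. The operations $\wedge,\vee$ and all functions of one real variable act on vectors coordinatewise. A scalar in a vector formula stands for a constant vector. Let
\[\kappa(x)=\max(0,\min(1,3x-1)),\qquad x\in\R.\]

For a monotone function $\varphi$ of one variable, $\varphi(a-)$ and $\varphi(a+)$ are the one-sided limits. At an endpoint of the domain, the missing limit is taken to be $\varphi(a)$. The \textit{jump} of $\varphi$ at $a$ is $\varphi(a+)-\varphi(a-)$.

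\section{Directed Spaces}\label{sec:spaces}

\subsection{Continuous}
A \textit{stream} is a space with a preorder $\leqslant_U$ on each open set $U$, such that the preorder on a union is generated by the preorders on its members. Stream maps are the continuous functions that respect these preorders. The category $\DITOP$ of weak Hausdorff k-streams is cocomplete and Cartesian closed \cite{K0}.

Boxes and Euclidean spaces are streams, in which $x\leqslant_Uy$ means that a monotone path in $U$ runs from $x$ to $y$. Stream maps between them are the continuous monotone functions. A function from a box to a stream is a stream map if it is one locally, or on each box of a finite grid. A \textit{directed path} is a stream map from $\I$.

\subsection{Cubical}
The cube category $\square$ is generated by cofaces, codegeneracies and coordinate permutations. A \textit{cubical set} is a presheaf on $\square$. The realization $|C|$ is glued in $\DITOP$ from one copy of $\I^n$ for each $n$-cube $c$ of $C$. Its points are written $[c,v]$.

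The preorder $\leqslant_U$ on $|C|$ is generated by those monotone paths in cubes that stay in $U$. So a real function on $U$ that is monotone along such paths is monotone along all directed paths in $U$. As in any cell complex, a compact subset of $|C|$ lies in finitely many cubes.

A continuous monotone $f:\I\to\I$ fixing $0$ and $1$ induces a natural stream map
\[f_*:|C|\to|C|,\qquad f_*[c,v]=[c,fv].\]

The $n$-cubes of $\sing X$ are the stream maps $\I^n\to X$. Write $\Q X=|\sing X|$. Write $\eta$ and $\epsilon$ for the unit and counit, so that $\epsilon[\theta,u]=\theta(u)$. Two rules are used constantly. A point $[\theta,u]$ of $\Q X$ depends only on the restriction of $\theta$ to the smallest face containing $u$. Variables on which $\theta$ does not depend may be added or deleted.

\subsection{Coordinates}\label{sec:coordinates}
\begin{defn}
A cubical set is \textit{precubical} if all faces of its non-degenerate cubes are non-degenerate and no non-trivial permutation fixes a non-degenerate cube.
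\end{defn}

\begin{eg}
The cubical set freely generated by a precubical set in the usual sense is precubical. So are the regular cubical sets of \cite{K2}, and the torus and Klein bottle considered there.
\end{eg}

Let $C$ be precubical. A point $p\in|C|$ has the form $[c,v]$, with $c$ non-degenerate and $v\in(0,1)^m$, uniquely up to a unique permutation. So $p$ has a well-defined set of $m$ \textit{coordinates}, each with a \textit{value} in $(0,1)$. If $w$ assigns a number in $\I$ to each coordinate, put
\[p\langle w\rangle=[c,w].\]

For small $\delta$, consider the points $p'=[c',v']$ with the following property. Rounding those entries of $v'$ that lie within $\delta$ of $\{0,1\}$ selects the face $c$ of $c'$, and the remaining entries lie within $\delta$ of $v$. These points form an open neighborhood of $p$, because faces of non-degenerate cubes are non-degenerate.

Each coordinate of $p$ therefore \textit{continues} to a coordinate of $p'$. Its value is continuous, and is monotone along directed paths. The other coordinates of $p'$ are called \textit{new}, and their values lie within $\delta$ of $\{0,1\}$. By construction,
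\begin{equation}\label{eqn:round}
p'\langle w\rangle=p\langle w\rangle\quad\text{if $w$ assigns to each new coordinate its rounded value.}
\end{equation}

A cubical function $\psi$ between precubical sets sends $c$ to a degeneracy of a non-degenerate cube. Hence the coordinates of $|\psi|p$ are some of the coordinates of $p$, and
\begin{equation}\label{eqn:natural}
|\psi|(p\langle w\rangle)=(|\psi|p)\langle w\rangle.
\end{equation}
A coordinate survives $\psi$ if and only if its continuations do, because the target is precubical.

\begin{lem}\label{lem:coordinates}
Let $C$ be precubical and let $\theta:\I^n\to|C|$ be a stream map. There is a finite family $H$ of continuous monotone functions $\I^n\to\I$ with the following property. The coordinates of $\theta(z)$ correspond bijectively, and compatibly with continuation, to the $h\in H$ with $0<h(z)<1$, and $h$ has the value $h(z)$.
\end{lem}
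\begin{proof}
\step{one path}
Continue a coordinate along a directed path in both directions for as long as possible, and call the result a \textit{track}. Suppose that it is a coordinate just before time $t$ but not at time $t$. Then it is new relative to the point at time $t$, so its increasing value tends to $1$. The dual statement holds going backwards. The value of a track therefore extends, by $0$ and $1$, to a continuous monotone function on $\I$.

Every track is a coordinate at an endpoint of the path or takes the value $1/2$. Cut the path into finitely many pieces, each inside one of the neighborhoods above. New coordinates never have the value $1/2$, so there are finitely many tracks.

\step{nearby paths}
Let $\Gamma$ be the convex set of monotone paths from $0$ to $1$ in $\I^n$. Fix $\gamma\in\Gamma$ and a small $\delta$. For each track of $\theta\gamma$, choose a compact time interval on which it is a coordinate. Take the interval to contain all times at which the value lies in $[\delta,1-\delta]$, and any endpoint at which the track is a coordinate.

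Over this interval the track continues to $\theta\gamma'$, for all $\gamma'$ near $\gamma$. By monotonicity, the values of the two tracks differ by at most $2\delta$ at all times. Every track of $\theta\gamma'$ arises in this way exactly once. Indeed, it can be identified either at an endpoint, where $\gamma'=\gamma$, or at a time when its value is $1/2$, where it is not new. So the tracks form a covering space of $\Gamma$. This covering is trivial because $\Gamma$ is convex. Let $H$ be its set of sheets.

\step{the functions}
The value of the sheet $h$ on $\theta\gamma$ at time $t$ is continuous in $(\gamma,t)$. On the connected set of pairs with $\gamma(t)=z$ it has finitely many possibilities, so it is a constant $h(z)$. If $0<h(z)<1$, then the associated coordinate of $\theta(z)$ is locally constant on this set, hence also constant. The broken lines from $0$ through $z$ to $1$ show that $h$ is continuous and compatible with continuation. A path through both of $z\leqslant z'$ shows that $h$ is monotone.
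\end{proof}

Call $w\in\I^H$ \textit{admissible at $z$} if $w_h=h(z)$ whenever $h(z)\in\{0,1\}$. For example, $\kappa b$ is admissible at $z$ if $|b_h-h(z)|<1/3$ for all $h$. By \eqref{eqn:round}, every $z$ has a neighborhood of points $z'$ such that
\begin{equation}\label{eqn:admissible}
\theta(z')\langle w\rangle=\theta(z)\langle w\rangle\quad\text{for all $w$ admissible at $z$.}
\end{equation}
So $\theta(z)\langle w\rangle$ is constant on any connected set of points at which $w$ is admissible.

\section{Homotopy}\label{sec:homotopy}

\subsection{Abstract}
For stream maps $\alpha,\beta:X\to Y$, write $\alpha\leadsto\beta$ if some stream map $X\times\I\to Y$ restricts to $\alpha$ and $\beta$ at the two ends. \textit{Directed homotopy} is the equivalence relation $\sim$ generated by $\leadsto$. \textit{Cubical homotopy} is defined in the same way from the cylinder $B\otimes\square[1]$. Homotopies of diagrams are required to be natural.

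Since $|B\otimes\square[1]|=|B|\times\I$, both $|-|$ and $\sing$ preserve homotopy, and their adjunction passes to homotopy classes. It follows that $|-|$ sends $\mathscr{W}$ into $\mathscr{W}'$ and that $\sing$ sends $\mathscr{W}'$ into $\mathscr{W}$.

\begin{lem}\label{lem:necessary}
Suppose that realization induces an equivalence \eqref{eqn:claim} for some non-empty $\G$. Then $\id_{\Q|C|}\sim|\eta_C|\epsilon_{|C|}$ for every cubical set $C$.
\end{lem}
\begin{proof}
The two functors, the unit and the counit descend to an adjunction between the localizations. Its left adjoint is an equivalence, so its unit is invertible. The functor from $\CSETS^{\G}$ to $\DITOP^{\G}/{\sim}$ inverts $\mathscr{W}$, and hence inverts the unit.

Apply this to the constant diagram at $C$ and evaluate at an object of $\G$. It follows that $|\eta_C|$ is a directed homotopy equivalence. Its retraction $\epsilon_{|C|}$ is then a homotopy inverse.
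\end{proof}

\subsection{Approximation}\label{sec:approximation}
\begin{prop}\label{prop:idempotent}
There is a directed homotopy $\id_{\Q|C|}\sim|\eta_C|\epsilon_{|C|}$, natural in precubical sets $C$ and all cubical functions between them.
\end{prop}
\begin{proof}
\step{goal}
Linear interpolation gives natural homotopies from $(\kappa\wedge\id)_*$ to $\kappa_*$ and to $\id$. It therefore suffices to connect $\Q\kappa_*$ with $|\eta_C|\kappa_*\epsilon_{|C|}\kappa_*$. These two maps send $[\theta,t]$ to
\[[\kappa_*\theta,t]\qquad\text{and}\qquad|\eta_C|\kappa_*\theta(\kappa t).\]
A homotopy on $\Q|C|$ amounts to one stream map $\I^n\times\I\to\Q|C|$ for each singular $n$-cube $\theta$, compatibly with faces, degeneracies and permutations. We construct four such homotopies.

\step{the formula}
Fix $\theta$ and its family $H$ [Lemma \ref{lem:coordinates}]. Choose $k\geqslant3$ so large that each $h\in H$ varies by at most $1/4$ on boxes with sides at most $12\cdot2^{-k}$. Let $D\subset\I^n$ be a dyadic box of side $2^{-k}$. For $3\leqslant j\leqslant k$, let $D_j$ be the dyadic box of side $2^{-j}$ that contains $D$. For $x\in\I^n$ and $y=(y_j)\in\prod_jD_j$, put
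\[L_j=x\wedge\kappa(y_j-2^{1-j}),\qquad U_j=x\wedge\kappa(y_j+2^{1-j}).\]
Both $y_j$ and $y_{j+1}$ lie in $D_j$. Hence for all $t\in D$,
\[L_3\leqslant\dots\leqslant L_k\leqslant x\wedge\kappa t\leqslant U_k\leqslant\dots\leqslant U_3.\]
Define continuous monotone functions of $(x,y)$ by
\begin{equation}\label{eqn:formula}
b_h(x,y)=\max_{3\leqslant j\leqslant k}\ \min\bigl(h(U_j),\;h(L_j)+\tfrac14\bigr).
\end{equation}
By the choice of $k$, the last term equals $h(U_k)$. Therefore
\[h(z)\leqslant b_h\leqslant h(z)+\tfrac14\qquad\text{whenever }L_k\leqslant z\leqslant U_k.\]
So $\kappa b$ is admissible at every such $z$, and
\[\Theta_D(x,y)=\theta(z)\langle\kappa b(x,y)\rangle\]
does not depend on which $z$ is used.

Near a given $(x,y)$, the vector $\kappa b$ stays admissible at the given $z$. By \eqref{eqn:admissible}, $\Theta_D$ is locally the monotone map $\kappa b$ followed by a single cube of $C$. Thus $\Theta_D$ is a singular cube.

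\step{independence of choices}
Increasing $k$ adds terms to \eqref{eqn:formula} that are at most $h(U_k)$. So it only adds variables on which $\Theta_D$ does not depend. Moreover, $b_h$ matters only when $h$ is a coordinate of $\theta(z)$. In that case $h(L_j)$ and $h(U_j)$ are found by continuing this coordinate along segments from $z$. So $\Theta_D$ does not depend on the choice of $H$, and it is natural in $C$ by \eqref{eqn:natural}.

\step{the first two homotopies}
For $a\in\I^n$ and $t\in D$, put
\[\Psi(a,t)=[\Theta_D,(a,t,\dots,t)].\]
If $t$ lies in two boxes $D$, then the smallest face of $\prod_jD_j$ containing $(t,\dots,t)$ is the same for both, and the two cubes $\Theta_D$ agree over it. So $\Psi:\I^n\times\I^n\to\Q|C|$ is a stream map. Consider
\[(t,s)\mapsto\Psi(t,t\vee s),\qquad(t,s)\mapsto\Psi(t\vee s,t).\]

These maps commute with permutations. They commute with degeneracies, because the $i$th components of $x$ and of the $y_j$ play no role when $\theta$ ignores its $i$th variable.

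For faces, note that $\kappa(\pm2^{1-j})=0$ and $\kappa(1\pm2^{1-j})=1$. If $t_i=1$, then all $L_j$ and $U_j$ have $i$th component $1$. If $t_i=0$, then the $i$th component of $x$ vanishes in the first map, and the $i$th components of all $y_j$ vanish in the second. Either way all $L_j$ and $U_j$ have $i$th component $0$, whatever the remaining variables are. In each case we obtain the formula for the corresponding face of $\theta$.

When $y=1$ we have $b_h=h(x)$, so $\Psi(t,1)=[\kappa_*\theta,t]$. The two homotopies thus run from $\Psi(t,t)$ to $[\kappa_*\theta,t]$ and to $\Psi(1,t)$.

\step{the last two homotopies}
Let $t\in D$. Write $\theta(\kappa t)=[c,v]$ with $c$ non-degenerate and $v\in(0,1)^m$. Put $w(y)=\kappa b(1,y)$. This vector is admissible at $\kappa t$, and $\Theta_D(1,y)=[c,w(y)]$, where only the entries indexed by coordinates of $\theta(\kappa t)$ are read. Consider the two singular cubes
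\[(y,\xi,r)\mapsto[c,\,w(y)\wedge(\xi\vee r)],\qquad(y,\xi,r)\mapsto[c,\,(w(y)\vee r)\wedge\xi]\]
on $\prod_jD_j\times\I^m\times\I$. Send $(t,s)$ to the point $(t,\dots,t,\kappa v,s)$ of each. The two results agree at $s=0$. At $s=1$ they are $\Psi(1,t)$ and $|\eta_C|[c,\kappa v]=|\eta_C|\kappa_*\theta(\kappa t)$.

To see that these are stream maps, let $t\in D$ be near $t_0\in D$. A new coordinate $h$ of $\theta(\kappa t)$ satisfies
\[w_h(y)=\kappa v_h=h(\kappa t_0)\in\{0,1\}.\]
On the face $\xi_h=\kappa v_h$, both formulas assign this same value to $h$. So near $t_0$ we may use the fixed cube $c$ that belongs to $t_0$, and the point $(t,\dots,t,\kappa v,s)$ is then continuous and monotone in $(t,s)$.

The two formulas involve only $\theta(\kappa t)$ and the restriction of $w$ to its coordinates. So they are independent of $D$ and $k$, compatible with $\square$, and natural in $C$, for the reasons already given.
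\end{proof}

\begin{thm}\label{thm:equivalence}
For every $\G$, the adjunction $|-|\dashv\sing$ restricts to $\mathscr{C}$ and $\mathscr{D}$. The localizations of $\mathscr{C}$ by $\mathscr{W}$ and of $\mathscr{D}$ by $\mathscr{W}'$ exist, both classes are saturated, and the adjunction induces an adjoint equivalence between the localizations.
\end{thm}
\begin{proof}
\step{unit and counit}
The map $\epsilon_{|C|}$ is a directed homotopy equivalence when $C$ is a diagram of precubical sets [Proposition \ref{prop:idempotent}]. The same holds for all $C$ in $\mathscr{C}$, because $\epsilon$ is natural and $\Q$ preserves homotopy. Hence $\eta_C\in\mathscr{W}$, and $|C|$ lies in $\mathscr{D}$.

Let $X$ lie in $\mathscr{D}$ and put $C=\sing X$. Both $\epsilon_{|C|}$ and $\Q\epsilon_X$ are retractions of the equivalence $|\eta_C|$, so they are homotopic. Their adjoints are $\id$ and $\eta_C\sing\epsilon_X$. Hence $\sing\epsilon_X$ is a cubical homotopy inverse to its section $\eta_C$, and $\epsilon_X\in\mathscr{W}'$.

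\step{localizations}
Let $d\mathscr{C}$ have the objects of $\mathscr{C}$, with the homotopy classes of maps $|B|\to|C|$ as morphisms. The functor $\mathscr{C}\to d\mathscr{C}$ inverts exactly $\mathscr{W}$.

Let $T$ be any functor that inverts $\mathscr{W}$. It inverts each projection $B\otimes\square[1]\to B$, so it identifies cubically homotopic maps. A map $\alpha:|B|\to|C|$ with adjoint $\alpha^\flat$ equals $|\eta_C|^{-1}|\alpha^\flat|$ in $d\mathscr{C}$. So the only possible extension of $T$ to $d\mathscr{C}$ is
\[\alpha\mapsto T(\eta_C)^{-1}T(\alpha^\flat)=T(\eta_C)^{-1}T(\sing\alpha)T(\eta_B).\]
The first expression depends only on the homotopy class of $\alpha$, and the second is functorial. Thus $d\mathscr{C}$ is the localization.

Dually, the homotopy classes of cubical functions $\beta:\sing X\to\sing Y$ form the localization of $\mathscr{D}$. Here the extension of $T$ is $\beta\mapsto T(\epsilon_Y)T(|\beta|)T(\epsilon_X)^{-1}$. The adjunction descends to the localizations, where its unit and counit are invertible.
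\end{proof}

\section{Obstruction}\label{sec:obstruction}
Let $S^1=\square[1]/\partial\square[1]$. Throughout this section,
\[C=(S^1\otimes S^1\otimes S^1)/(S^1\otimes\star\otimes\star),\qquad X=|C|=\T^3/(\T\times0\times0).\]
Write $*$ for the collapsed point and $q:\R^3\to X$ for the projection. The coordinates $x_2,x_3:X\to\T$ and $x_1:X\setminus\{*\}\to\T$ have monotone lifts along directed paths in their domains.

\begin{prop}\label{prop:obstruction}
No continuous homotopy $K_s:\Q X\to\Q X$ through stream maps has $K_0=\id$ and $K_1=|\eta_C|\epsilon_X$.
\end{prop}

A directed homotopy is such a homotopy, so Lemma \ref{lem:necessary} gives the following.

\begin{thm}\label{thm:false}
Realization induces an equivalence \eqref{eqn:claim} for no non-empty $\G$. In particular, it does not do so for $\G=\star$.
\end{thm}

The proof of the proposition is completed at the end of \S\ref{sec:jumps}. Suppose from now on that $K$ exists.

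\subsection{Rigidity}
For a continuous monotone $f:\I\to\I$ fixing $0$ and $1$, consider the stream map
\[M=M_{s,f}=\epsilon_X\circ f_*\circ K_s\circ\Q q:\ \Q\R^3\to X.\]
Explicitly,
\begin{equation}\label{eqn:M}
M_{s,f}(p)=\phi(fu)\qquad\text{if }K_s\Q q(p)=[\phi,u].
\end{equation}
This is jointly continuous in $s$, $p$ and $f$, where $f$ carries the uniform metric. Increasing $f$ along a segment moves $M_{s,f}(p)$ along a directed path. At the two ends,
\[M_{0,f}[\theta,u]=q\theta(fu),\qquad M_{1,f}[\theta,u]=f_*q\theta(u).\]

Two kinds of directed path in $\Q\R^d$ are needed.
\begin{enumerate}
\item If $\theta\leqslant\theta'$, then the cube $(x,r)\mapsto(1-r)\theta(x)+r\theta'(x)$ carries a directed path from $[\theta,u]$ to $[\theta',u]$.
\item Let $e_i$ be a standard basis vector, and let $\tau=k+r$ with $k\in\Z$ and $r\in\I$. Put
\[T_i^\tau[\theta,u]=\bigl[(x,r')\mapsto\theta(x)+(k+r')e_i,\ (u,r)\bigr].\]
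This is a stream map of $[\theta,u]$ and $\tau$ jointly. For $\tau\in\Z$ it is translation by $\tau e_i$.
\end{enumerate}

\begin{lem}\label{lem:rigidity}
There are functions $m_i=m_i^{s,f}:\Q\R\to\R$ such that
\[M[\theta,u]=q\bigl(m_1[\theta_1,u],\,m_2[\theta_2,u],\,m_3[\theta_3,u]\bigr).\]
They are jointly continuous in $s$, $f$ and the point. They are monotone in $f$ and along directed paths. They satisfy $m_i[h+1,u]=m_i[h,u]+1$ and $m_i^{0,f}[h,u]=h(fu)$.
\end{lem}
\begin{proof}
\step{the last two coordinates}
For $i=2,3$, lift the homotopy $x_iM_{s,f}$ to a real-valued function $\mu_i$ that equals $\theta_i(fu)$ at $s=0$. It is monotone in $f$ and along directed paths. Uniqueness of lifts gives $\mu_i(T_j^1p)=\mu_i(p)+\delta_{ij}$.

Suppose that $\theta_i=\theta_i'$. Then $\theta\leqslant\theta'+N\sum_{j\neq i}e_j$ for a large integer $N$, so $\mu_i[\theta,u]\leqslant\mu_i[\theta',u]$. Equality follows by symmetry. Put $m_i[h,u]=\mu_i[he_i,u]$.

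\step{a claim}
Let $p=[\theta,u]$ satisfy $\mu_3(p)\notin\Z$. We claim that $x_1M(p)$ is unchanged when $\theta_2$ is replaced by any $\theta_2'$. The same argument applies with $2$ and $3$ exchanged.

After an integer shift of $\theta_2'$, we may assume $\theta_2\leqslant\theta_2'\leqslant\theta_2+N$. Two paths of the first kind give a directed path $\gamma$ from $p$, through the modified point, to $T_2^Np$.

Fix $f$, and write $\sigma$ for a variable homotopy time. The function $\mu_3^{\sigma,f}$ is constant along $T_3^\tau\gamma$, since it is monotone and has equal values at the two ends. Call this constant $\ell(\sigma,\tau)$. It is continuous, it is monotone in $\tau$, and $\ell(\sigma,\tau+1)=\ell(\sigma,\tau)+1$.

Let $k<\ell(s,0)<k+1$ with $k\in\Z$. The open set
\[\Omega=\{(\sigma,\tau)\in\I\times\R:\ k<\ell(\sigma,\tau)<k+1\}\]
meets each line $\{\sigma\}\times\R$ in a non-empty interval, so it is connected. For $(\sigma,\tau)\in\Omega$, the directed loop $M_{\sigma,f}T_3^\tau\gamma$ avoids $*$. Its image under $x_1$ is constant when $\sigma=0$, and therefore has degree $0$ throughout $\Omega$. A directed loop of degree $0$ in $\T$ is constant. The case $(\sigma,\tau)=(s,0)$ is the claim.

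\step{the first coordinate}
Given $(s,f)$, choose $\tau_2,\tau_3\in\I$ with $m_i[\id,\tau_i]\notin\Z$ for $i=2,3$. Suppose that $M[\theta,u]\neq*$, so that $\mu_2$ or $\mu_3$ is not an integer there. Add two variables to $\theta$ and apply the claim twice, in a suitable order. This gives
\[x_1M[\theta,u]=x_1M\bigl(T_2^{\tau_2}T_3^{\tau_3}[\theta_1e_1,u]\bigr).\]
The right side is defined for every $[\theta_1,u]$, and the equation shows that it is independent of $\tau_2$ and $\tau_3$. These two numbers can be kept fixed under small changes of $(s,f)$. So the right side is jointly continuous, and its lifts are monotone in $f$ and along directed paths. Lift it in $s$, starting from $\theta_1(fu)$, to obtain $m_1$.
\end{proof}

For a continuous monotone $h:\I\to\R$ and $t\in\I$, put
\[A_{s,f}(h,t)=m_1[h,t],\qquad B_{s,f}(h,t)=m_2[h,t].\]
Both are monotone in $f$, $h$ and $t$. For $\rho>0$, let $\mathcal{F}$ be the convex set of all monotone $f:\I\to\I$, continuous or not, that fix $0$ and $1$ and satisfy $\sup|f-\id|<\rho$.

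\begin{lem}\label{lem:finite}
For suitable $\rho$, the functions $A$ and $B$ extend to all $f\in\mathcal{F}$ with the following properties.
\begin{enumerate}
\item For each $(s,h,t)$ there is a finite set $E\subset\I$ such that $A_{s,f}(h,t)$ and $B_{s,f}(h,t)$ are continuous monotone functions of $f|_E$.
\item For each $h$ and $k$ there is an $N$ such that $t\mapsto A_{s,f}(h,t)$ takes at most $N$ values, for all $s$ and all $f$ that take at most $k$ values.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $h$. The points $K_s\Q q(T_3^\tau[he_1,t])$, for $(s,t,\tau)\in\I^3$, form a compact set. So they all have the form $[\phi,u]$ with $\phi$ in a finite list $\Phi_h$ of singular cubes.

The cubes in $\Phi_0$ are uniformly continuous. By \eqref{eqn:M}, we can choose $\rho$ so that $m_3^{s,f}[\id,\tau]$ is at distance less than $1/2$ from $m_3^{s,\id}[\id,\tau]$ in $\T$, for all $s$, $\tau$ and continuous $f\in\mathcal{F}$. For each $s$, choose $\tau\in\I$ with $m_3^{s,\id}[\id,\tau]\equiv1/2$. Then $M_{s,f}(T_3^\tau[he_1,t])\neq*$ for all continuous $f\in\mathcal{F}$. Hence
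\begin{equation}\label{eqn:shape}
A_{s,f}(h,t)\equiv x_1\phi(fu),
\end{equation}
where $\phi\in\Phi_h$ and $u$ depend on $(s,h,t)$ but not on $f$. Directly from \eqref{eqn:M}, we also have $B_{s,f}(h,t)\equiv x_2\phi'(fu')$ with $\phi'$ and $u'$ independent of $f$.

Let $E$ consist of $0$, $1$ and the entries of $u$ and $u'$. The continuous members of $\mathcal{F}$ with a given restriction to $E$ form a convex set. On that set $A$ and $B$ are continuous and constant modulo $\Z$, hence constant. For general $f\in\mathcal{F}$, define $A$ and $B$ by means of the piecewise linear interpolant of $f|_E$, which lies in $\mathcal{F}$. This proves (1), and \eqref{eqn:shape} remains true.

Formula \eqref{eqn:shape} bounds the number of values in (2) modulo $\Z$. By monotonicity and periodicity in $h$, those values lie in an interval of length $\lceil h(1)-h(0)\rceil$. This proves (2).
\end{proof}

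By (1), an assertion about finitely many values of $A_{s,f}$ and $B_{s,f}$ holds for all $f\in\mathcal{F}$ once it holds for the continuous ones. We suppress $s$ and $f$ when they are fixed.

\subsection{Locality}
For $a\in\R$, regarded as a constant path, put $F_{s,f}(a)=A_{s,f}(a,t)$. This does not depend on $t$, because a constant path is degenerate. The function $F$ is monotone, and $F(a+1)=F(a)+1$.

For rationals $0\leqslant c<c'\leqslant1$, let $g_{c,c'}$ be the \textit{ramp} that equals $0$ on $[0,c]$, equals $1$ on $[c',1]$, and is linear in between. Define
\[\pi_{s,f}(t)=\sup\bigl(\{0\}\cup\{c:\ B_{s,f}(g_{c,c'},t)>0\text{ for some }c'\}\bigr).\]

\begin{lem}\label{lem:locality}
The number $\pi(t)$ is a continuous monotone function of the countable family of numbers $B(g_{c,c'},t)$, in the product topology. The function $\pi$ is monotone, with $\pi(0)=0$ and $\pi(1)=1$. For all $h$ and $t$,
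\begin{equation}\label{eqn:locality}
F\bigl(h(\pi(t))-\bigr)\leqslant A(h,t)\leqslant F\bigl(h(\pi(t))+\bigr).
\end{equation}
\end{lem}
\begin{proof}
\step{values of $B$}
Let $f$ be continuous. The map $q$ is constant on the edge $(\id,0,0)$, so $M[(\id,0,0),t]$ does not depend on $t$. But $A(\id,t)$ increases by $1$ as $t$ crosses $\I$. So that point of $X$ is $*$, and $B(0,t)\in\Z$. Continuity in $s$ gives $B(0,t)=0$.

For all $f$, it follows that $B(1,t)=1$ and that $B$ takes values in $\I$ on ramps. It also follows that $\pi(0)=0$ and $\pi(1)=1$.

\step{two implications}
Let $g=g_{c,c'}$. We show the following.
\begin{enumerate}
\item[(i)] If $B(g,t)>0$, then $A(h,t)$ depends only on $h|_{[c,1]}$.
\item[(ii)] If $B(g,t)<1$, then $A(h,t)$ depends only on $h|_{[0,c']}$.
\end{enumerate}
We may take $f$ continuous. For (i), let $h$ and $h'$ agree on $[c,1]$. Comparing both with $h\wedge h'$, we may assume $h\leqslant h'$. Consider the cube
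\[\theta(x,\tau,r)=\bigl((1-r)h(x)+rh'(x),\ \tau g(x),\ 0\bigr).\]
Then $q\theta$ does not depend on $r$. Indeed, $h(x)=h'(x)$ for $x\geqslant c$, and $q\theta=*$ for $x\leqslant c$.

As $\tau$ crosses $\I$, the number $m_2[\theta_2,(t,\tau,r)]$ moves continuously from $0$ to $B(g,t)$. Choose $\tau$ for which it is not an integer. Then $M[\theta,(t,\tau,r)]$ differs from $*$ and does not depend on $r$. So $m_1[\theta_1,(t,\tau,r)]$ is constant modulo $\Z$ and continuous in $r$. Its end values $A(h,t)$ and $A(h',t)$ therefore agree.

For (ii), use $g(x)\vee\tau$ in place of $\tau g(x)$.

\step{continuity}
We have
\[B(g_{c,c'},t)=0\ \text{ if }\pi(t)<c,\qquad B(g_{c,c'},t)=1\ \text{ if }\pi(t)>c'.\]
The first statement holds by definition. If the second failed, then (i) would apply with some $c''>c'$ in place of $c$, and (ii) would apply with $c'$. Then $A(g_{c',c''},t)$ would equal both $F(1)$ and $F(0)$, which is impossible.

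Consequently, if $\pi(t)>c'$, then every nearby family has $B(g_{c,c'})>0$ and hence $\pi\geqslant c$. If $\pi(t)<c$, then every nearby family has $B(g_{c,c'})<1$ and hence $\pi\leqslant c'$. This proves continuity. Monotonicity is clear from the definition.

\step{the inequalities}
Let $a<h(\pi(t))$. Then $h$ agrees with $h\vee a$ either everywhere or on an interval $[c,1]$ to which (i) applies. So $A(h,t)=A(h\vee a,t)\geqslant F(a)$. For $a>h(\pi(t))$, statement (ii) gives $A(h,t)=A(h\wedge a,t)\leqslant F(a)$ in the same way.
\end{proof}

\subsection{Jumps}\label{sec:jumps}
Let $\Lambda(s,f,t)$ denote either $\pi_{s,f}(t)$ or $F_{s,f}(a)$ for a fixed $a$. By Lemmas \ref{lem:rigidity}, \ref{lem:finite} and \ref{lem:locality}, it is monotone in $f$ and continuous under pointwise convergence of $f$. It is continuous in $(s,t)$ when $f$ is continuous.

A \textit{step function} is an $f\in\mathcal{F}$ that takes finitely many values and is continuous at $0$ and $1$. Put $f^\pm(x)=f(x\pm)$. Replacing each jump of $f$ by a short linear piece to its left gives continuous members of $\mathcal{F}$ that dominate $f$ and converge pointwise to $f^+$. The dual statement holds for $f^-$. Hence, as $(s',t')\to(s,t)$,
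\begin{equation}\label{eqn:semi}
\Lambda(s,f^-,t)\leqslant\liminf\Lambda(s',f,t')\leqslant\limsup\Lambda(s',f,t')\leqslant\Lambda(s,f^+,t).
\end{equation}

For each $s$, fix a countable set $Z_s\subset\I$ such that $F_{s,f}$ and $\pi_{s,f}$, at rational arguments, depend only on $f|_{Z_s}$. Such a set exists by Lemma \ref{lem:finite}. Call $(s,f)$ \textit{generic} if $f$ is a step function that is continuous at every point of $Z_s$. For any countably many values of $s$, a sufficiently fine staircase with suitably placed jumps is generic for all of them.

\begin{lem}\label{lem:one}
If $(s,f)$ is generic, then at least one of $F_{s,f}$ and $\pi_{s,f}$ is continuous.
\end{lem}
\begin{proof}
Suppose that $F$ jumps at $a_0$ and that $\pi$ jumps at $t_0$. Put $f^\lambda=(1-\lambda)f^-+\lambda f^+$ for $\lambda\in\I$. This function agrees with $f$ on $Z_s$. So $F_{s,f^\lambda}$ agrees with $F$ at the rationals, and has the same one-sided limits everywhere.

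By \eqref{eqn:semi}, the continuous monotone function $\lambda\mapsto\pi_{s,f^\lambda}(t_0)$ is not constant. It has only countably many intervals of constancy. So it takes some value $c$ at exactly one point $\lambda_0$, with $0<\lambda_0<1$. Put $h(x)=a_0+x-c$. By \eqref{eqn:locality},
\[A_{s,f^\lambda}(h,t_0)\leqslant F(a_0-)\ \text{ for }\lambda<\lambda_0,\qquad A_{s,f^\lambda}(h,t_0)\geqslant F(a_0+)\ \text{ for }\lambda>\lambda_0.\]
This contradicts continuity in $\lambda$ [Lemma \ref{lem:finite}].
\end{proof}

\begin{lem}\label{lem:other}
For each $k$ there is a $\delta>0$ such that the following hold, for all $s$ and all $f\in\mathcal{F}$ that take at most $k$ values.
\begin{enumerate}
\item If $\pi_{s,f}$ is continuous, then $F_{s,f}$ has a jump of size at least $\delta$.
\item If $F_{s,f}$ is continuous, then $\pi_{s,f}$ has a jump of size at least $\delta$.
\end{enumerate}
\end{lem}
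\begin{proof}
Suppose that $\pi$ is continuous, and hence onto $\I$. By \eqref{eqn:locality}, the value of $F$ at each of its continuity points in $\I$ has the form $A(\id,t)$. There are at most $N$ such values, where $N$ depends only on $k$ [Lemma \ref{lem:finite}]. Continuity points are dense and $F(a+1)=F(a)+1$. So $F$ has a jump of size at least $1/N$. This proves (1).

Suppose that (2) fails for every $\delta$. Then there are pairs $(s_j,f_j)$, with each $f_j$ taking at most $k$ values, such that every $F_j$ is continuous and the largest jump of $\pi_j$ tends to $0$.

Each $F_j$ is continuous and non-constant on $\I$, so it fails to be locally constant at infinitely many points of $\I$. Choose such a point $a_j$ for each $j$, with all the $a_j$ distinct. Pass to a subsequence on which $a_j$ is strictly monotone. We treat the increasing case; the other is its mirror image. Choose disjoint open intervals $V_j\ni a_j$ in $(-1,2)$, so that $V_1<V_2<\cdots$. Then $F_j$ takes infinitely many values on $V_j$.

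The ranges of the $\pi_j$ become dense in $\I$. After passing to a further subsequence, the range of $\pi_j$ has at least $j$ points in the interval $(1-\frac1j,\,1-\frac1{j+1})$. Assign to $j$ of these points, in increasing order, $j$ points of $V_j$ at which $F_j$ takes distinct values. Linear interpolation extends all these assignments to a single continuous monotone $h:\I\to\R$.

Since $F_j$ is continuous, \eqref{eqn:locality} reads $A_{s_j,f_j}(h,t)=F_j(h(\pi_j(t)))$. This function of $t$ takes at least $j$ values. For large $j$, that contradicts Lemma \ref{lem:finite}.
\end{proof}

\begin{proof}[proof of Proposition \ref{prop:obstruction}]
By Lemmas \ref{lem:one} and \ref{lem:other}, every generic pair has exactly one of the following types.
\begin{enumerate}
\item[I.] $F$ is continuous and $\pi$ has a jump of size at least $\delta$.
\item[II.] $\pi$ is continuous and $F$ has a jump of size at least $\delta$.
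\end{enumerate}
Here $\delta$ depends only on a bound for the number of values of $f$.

\step{limits preserve type}
Suppose that monotone functions converge at the rationals, and that each has a jump of size at least $\delta$ in $\I$. Then the limit has such a jump at any accumulation point of the jump locations. By periodicity, the jumps of $F$ may be taken in $\I$. So a generic pair inherits the common type of a sequence of generic pairs, provided that $F$ and $\pi$ converge at the rationals and the number of values of $f$ stays bounded.

\step{the type depends only on $s$}
Let $(s,f)$ and $(s,f')$ be generic. The segment from $f$ to $f'$ consists of step functions that are generic for $s$ and take boundedly many values. Along it, $F$ and $\pi$ vary continuously at each argument. So each type occupies a closed subset of the segment. The segment is connected, so the type is constant on it.

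\step{the type does not depend on $s$}
Let $s_j\to s$. Choose $f$ generic for $s$ and for all the $s_j$. The functions $f^-$, $f$ and $f^+$ agree on $Z_s$. By \eqref{eqn:semi}, $F_{s_j,f}\to F_{s,f}$ and $\pi_{s_j,f}\to\pi_{s,f}$ at the rationals. So each type occupies a closed subset of $\I$, and all $s\in\I$ have the same type.

\step{the two ends}
At $s=0$ we have $F_{0,f}(a)=a$, so the type is I. At $s=1$, the formula $M_{1,f}[\theta,u]=f_*q\theta(u)$ gives $F_{1,f}(a)\equiv f(a)$ for $a\in\I$. This holds first for continuous $f$, and then for all $f\in\mathcal{F}$. For a step function $f$, the non-constant function $F_{1,f}$ thus takes finitely many values modulo $\Z$. It is discontinuous, so the type is II. This is a contradiction.
\end{proof}

\section{Conclusion}
The equivalence \eqref{eqn:claim} holds on the directed homotopy types of precubical sets, which include the usual state spaces of concurrent programs, and it holds there for diagrams of every shape. It can fail once a single circle is collapsed. The proof of failure uses no coordinate permutations, so returning to the minimal cube category does not restore the equivalence.

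The counterexample involves infinitely many singular cubes at once, and it does not conflict with the approximation theorems for compact domains in \cite{K1}. This paper does not decide whether cubical nerves of categories, or the spheres $\square[1]^n/\partial\square[1]^n$ for $n\geqslant2$, lie in $\mathscr{C}$. The applications in \cite{K2} that concern those cubical sets therefore need separate proofs; they are not refuted here.

\end{document}
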